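# Three-dimensional Quantum Polarization Tomography of Multimode Squeezed Vacuum with Nearly Optimal Resources

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The polarization quasiprobability distribution of any zero-mean Gaussian state of light, including the macroscopic Bell states, is shown to be recoverable from Stokes measurements at a cost independent of the number of modes. No symmetry of the state and no Gaussian shape of the histograms is assumed. At any brightness, $O(\ln^2(1/\varepsilon))$ wave-plate settings determine the three-dimensional characteristic function to uniform accuracy $\varepsilon$. With adaptive settings, $\varepsilon^{-2}+\ln N$ pulses of $N$ photons suffice, up to factors polylogarithmic in the respective terms. Lower bounds show that both counts are nearly optimal, and that settings fixed in advance require at least of order $N^2/\ln N$ pulses.

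PACS numbers: 03.65.Wj, 42.25.Ja, 42.50.Dv, 42.50.Lc

# I. INTRODUCTION

Bright squeezed vacuum combines large photon numbers with strong quantum correlations. Its best-known polarization-entangled forms are the *macroscopic Bell states* [1], in which one or all three Stokes observables have reduced noise. Such light is naturally described by the polarization quasiprobability distribution (QPD), which can be measured without a local oscillator [2]. Kanseri *et al.* [3] reconstructed the QPDs of a triplet and of the singlet state by the inverse Radon transform. They used $19\times19$ wave-plate settings and 20000 pulses per setting, at about $3\times10^5$ photons per pulse. Each histogram was replaced by a Gaussian fit, and unmeasured directions were filled in by symmetry. The error of the reconstruction was not bounded.

Later work developed maximum-likelihood reconstruction [4] and showed that the exact QPD is singular and takes negative values [5]. The exact inversion schemes have a cost that grows with the photon number $N$. They use $2N+1$ directions for a single pair of polarization modes [6, 7], and $(N+1)(N+2)/2$ directions for permutationally invariant photons [8]. Tomography of Gaussian states depends only weakly on energy when it is adaptive [9–11]. However, it addresses the individual modes, and its cost is at least quadratic in their number [10]. The parameters visible to a mode-blind counter can also be recovered, from a number of probabilities proportional to the number of modes [12].

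In this paper we show that the QPD of arbitrary multimode squeezed vacuum can be reconstructed, with a proven error, at a cost that is independent of the number of modes and almost independent of brightness. The key fact is that, wherever the characteristic function $\chi$ is not small, $\chi^{-2}$ is fixed *linearly* by its Taylor coefficients of order $O(\ln(1/\varepsilon))$.

Several ideas have precedents. The expansion of Stokes moments in polynomials of the direction is standard [7]. Logarithmically many moments are known to control sums of independent Bernoulli variables [13]. Our calibration is analogous to the adaptive unsqueezing of Ref. [9]. We count adaptive rounds by the determinant argument used for the eluder dimension [14]. Hiding a narrow axis from nonadaptive measurements follows an idea used in Ref. [10].

Section II defines the task, and Section III describes the states. Section IV derives the linear relation, and Section V gives the measurement scheme. Section VI contains the reconstruction theorems and the lower bounds. The work is entirely theoretical.

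# II. STOKES OBSERVABLES OF MULTIMODE LIGHT

Consider $K$ spatiotemporal modes, each with two polarizations. The detectors do not resolve these modes. Let $\hat S_0$ be the total photon number and $\hat{\mathbf S}$ the total Stokes vector. A *setting* is a unit vector $\mathbf n$, and one pulse gives one sample of the photon-number difference $\hat S_{\mathbf n}=\mathbf n\cdot\hat{\mathbf S}$. The parity $\hat\Pi=(-1)^{\hat S_0}$ equals $(-1)^{\hat S_{\mathbf n}}$ for every $\mathbf n$.

The QPD is the Fourier transform of
$$\chi(\mathbf u)=\langle e^{i\mathbf u\cdot\hat{\mathbf S}}\rangle .\tag{1}$$
The histogram along $\mathbf n$ determines $\chi$ on the line $\mathbf u=t\mathbf n$. If the electronics add Gaussian noise of known variance $\sigma^2$, the measured function is $\chi_\sigma=\chi e^{-\sigma^2|\mathbf u|^2/2}$. Its Fourier transform is the smoothed QPD $W_\sigma$ [5].

A reconstruction $\tilde\chi$ has *accuracy* $\varepsilon$ if
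$$\sup_{\mathbf u\in\mathbb R^3}|\tilde\chi(\mathbf u)-\chi_\sigma(\mathbf u)|\le\varepsilon .\tag{2}$$
This fixes, within $\varepsilon$, the weight of the QPD in every Gaussian window of unit height, whatever its position, size and shape. Indeed, the Fourier transform of such a window is a probability measure times a phase. For $\sigma=0$ it also fixes every bin of the histogram in every direction.

For $\sigma>0$, set $\tilde\chi$ to zero wherever $|\tilde\chi|\le2\varepsilon$. The resulting QPD has pointwise error at most
$$(2\pi)^{-3}\int\min(3\varepsilon,|\chi_\sigma|)\,d^3u .\tag{3}$$
For a QPD of Gaussian shape with any axes, this is $O(\varepsilon\ln^{3/2}(1/\varepsilon))$ times the peak height.

Throughout, $0<\varepsilon\le1/2$ and $\Lambda=\ln(1/\varepsilon)$. We treat ideal counters, $\sigma=0$, and integrating detectors, $\sigma^2\ge\ln(4/\varepsilon)$. The letters $c,C$ denote positive absolute constants that may change from line to line.

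# III. SQUEEZED VACUUM AND MACROSCOPIC BELL STATES

Let $\mathcal G$ be the class of all Gaussian states with zero mean field, for all finite $K$. It includes down-converted light with any Schmidt spectrum, polarization-dependent loss, mode mismatch and thermal background. All states below belong to $\mathcal G$.

Let $V$ be the $4K\times4K$ quadrature covariance matrix, equal to $1$ for the vacuum. In terms of the quadratures $\hat x$, we have $\hat S_{\mathbf n}=\hat x^TZ\hat x/4$. Here $Z$ is symmetric and traceless, $Z^2=1$, and $Z$ commutes with the symplectic form $\Omega$. For one mode, the Weyl symbol of $e^{it\hat a^\dagger\hat a}$ is $e^{-it/2}\sec(t/2)\exp[i\tan(t/2)(x_1^2+x_2^2)/2]$. Gaussian integration therefore gives
$$\chi(t\mathbf n)^{-2}=\prod_j\Big(\cos\frac t2-i\lambda_j\sin\frac t2\Big)=\prod_j[1-\nu_jw_j(t)] .\tag{4}$$
The $\lambda_j$ are the eigenvalues of $VZ$. They are real, and half of them are positive. We have put
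$$e_j=\operatorname{sign}\lambda_j,\qquad \nu_j=(|\lambda_j|-1)/2,\qquad w_j(t)=e^{ie_jt}-1 .$$

*The eigenvalues can be grouped in pairs of equal sign with product at least one.* To see this, note that Williamson's theorem gives $V\ge V_0$ for a pure covariance matrix $V_0$. Since $V_0^{-1}=\Omega V_0\Omega^T$, the spectrum of $V_0Z$ is invariant under $\lambda\to1/\lambda$, which gives pairs with product one. Next,
$$V^{1/2}ZV^{1/2}=X^T(V_0^{1/2}ZV_0^{1/2})X,\qquad X=V_0^{-1/2}V^{1/2},\qquad XX^T\ge1 .$$
By Ostrowski's theorem [15], this congruence multiplies each ordered eigenvalue by a number at least one.

Put $a_j=\lambda_j^2-1$ and $q=\sin^2(t/2)$. Then $|\chi|^{-4}=\prod_j(1+a_jq)$, and the variance of $\hat S_{\mathbf n}$ is $\Delta^2=\sum a_j/8$. Each pair obeys $a+a'\ge0$ and $aa'\ge-(a+a')$. Three properties follow.

**(P1)** On $0\le t\le\pi$, the function $|\chi(t\mathbf n)|$ first decreases and then increases, where the second part may be absent. It is nonincreasing on $[0,\pi/2]$.

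The first claim holds because $\ln|\chi|^{-4}$ is concave in $q$. The second holds because each pair factor has $q$-derivative at least $(a+a')(1-2q)$.

**(P2)** $|\chi(t\mathbf n)|^{-4}\ge1+2\Delta^2\sin^2t$.

Indeed, each pair factor is at least $1+(a+a')q(1-q)$.

**(P3)** If $\mu=\langle\hat S_{\mathbf n}\rangle$ and $s\ge\max(1,\Delta)$, then $\langle\exp(c|\hat S_{\mathbf n}-\mu|/s)\rangle\le C$.

Here $\mu=\sum e_j\nu_j/2$, $\sum\nu_j(1+\nu_j)=2\Delta^2$, and each pair has $\nu+\nu'\ge0$. Hence $\sum\nu_j^2$, $\sum\nu_j$ and $2|\mu|$ all lie in $[0,2\Delta^2]$. Expanding Eq. (4) for complex $|z|\le c/s$ gives $\ln\chi(z\mathbf n)=i\mu z+O(s^2|z|^2)$. A characteristic function that continues analytically to a disk equals the moment generating function on its imaginary diameter [16], which proves (P3).

A macroscopic Bell state of four modes is $(1-x)\exp(\sqrt x\sum U_{\alpha\beta}\hat a_{1\alpha}^\dagger\hat a_{2\beta}^\dagger)|0\rangle$, where $x=\bar n/(\bar n+1)$ and $\bar n$ is the mean photon number per mode. With $\boldsymbol\Sigma$ the Pauli matrices, $U=i\Sigma_y$ for the singlet. For a triplet with quiet axis $\mathbf v$, $U=(\mathbf v\cdot\boldsymbol\Sigma)i\Sigma_y$. At efficiency $\eta$, the overlap of pair states gives $\chi=(1-x)^2/\det(1-xU^\dagger YUY^T)$, with $Y=1-\eta+\eta e^{it\mathbf n\cdot\boldsymbol\Sigma}$. For the triplet this is
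$$\chi(t\mathbf n)^{-1}=\Big[1+4\bar n\eta(1-\eta)\sin^2\frac t2\Big]^2+4\bar n(\bar n+1)\eta^2\sin^2t\,\sin^2\theta ,\tag{5}$$
where $\theta$ is the angle between $\mathbf n$ and $\mathbf v$. For the singlet the last term is absent. Independent Schmidt modes multiply, so Gaussian histograms are only a many-mode approximation.

# IV. QUANTUM POLARIZATION TOMOGRAPHY FROM LOW-ORDER MOMENTS

We expand around two base points, labelled $b=0,1$:
$$g(t)=\chi((b\pi+t)\mathbf n)=\langle\hat\Pi^be^{it\hat S_{\mathbf n}}\rangle .$$
For $\sigma>0$ only $b=0$ is used. We write $g_\sigma=ge^{-\sigma^2t^2/2}$.

At $t=\pi+z$, the $j$th factor in Eq. (4) is $-i\lambda_j[\cos(z/2)-i\lambda_j^{-1}\sin(z/2)]$. Thus for both base points $g^{-2}$ is the entire function
$$g(z)^{-2}=g(0)^{-2}\prod_j[1-\nu_jw_j(z)],\qquad \nu_j=(l_j-1)/2 .\tag{6}$$
For $b=0$, $l_j=|\lambda_j|$ and $g(0)=1$. For $b=1$, $l_j=1/|\lambda_j|$ and $g(0)=(\det V)^{-1/2}$. In both cases $g(0)$ is positive and independent of $\mathbf n$.

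**Lemma 1.** *Let $|g|\ge\varepsilon$ on $[0,\tau]$, where $0<\tau\le\pi$, and let $t_0=\min(\tau,\pi/2)$. There is a real $B$, depending only on $g$ and $\tau$, such that*
$$|g(z)^{-2}e^{iB\sin z}|\le\varepsilon^{-C}\quad(|z|\le2\tau),\qquad |2\arg g(t_0)-B\sin t_0|\le C\Lambda .\tag{7}$$
*The argument is taken continuously from $t=0$.*

*Proof.* Put $q=\sin^2(t_0/2)\le1/2$ and $y_j=|\nu_jw_j(t_0)|=\sqrt q\,|l_j-1|$. Since $\prod|\lambda_j|=\det V\ge1$, we have $g(0)^{-4}\prod l_j^{2q}\ge1$ for either $b$. Therefore
$$\varepsilon^{-4}\ge|g(t_0)|^{-4}\ge\prod_j\frac{1-q+ql_j^2}{l_j^{2q}} .$$
Now use the three relations
$$1-q+ql^2=(1-q+ql)^2+(1-q)y^2,\qquad 1-q+ql\ge l^q,\qquad l^{2q}\le q^{-q}(1+y)\le e^{1/e}(1+y).$$
They show that each factor is at least $1+y_j^2/(3+3y_j)\ge(1+y_j^2)^c$. Hence
$$\sum_j\ln(1+y_j^2)\le C\Lambda .\tag{8}$$

Call $j$ small if $y_j\le1/2$. For small $j$, $\ln[1-\nu_jw_j(t_0)]=-\nu_jw_j(t_0)+O(y_j^2)$. Every other factor has modulus between $2^{-1/2}$ and $1+y_j$, and argument at most $\pi$ in absolute value. Its logarithm is therefore $O(\ln(1+y_j^2))$. Define $B_0=\sum\nu_j$ and $B=\sum e_j\nu_j$, both summed over small $j$. Equations (6) and (8) give
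$$-2\ln g(t_0)=B_0(1-\cos t_0)-iB\sin t_0+O(\Lambda).$$
The imaginary part is the second claim. The real part gives $|B_0|t_0^2\le C\Lambda$.

For $|z|\le2\tau\le4t_0$ we have $|\nu_jw_j(z)|\le Cy_j$ and $|1-\cos z|\le Ct_0^2$. Apply $\ln|1-\zeta|\le-\operatorname{Re}\zeta+|\zeta|^2/2$ to the small factors, and $|1-\zeta|\le1+|\zeta|$ to the others. With Eq. (8), this yields
$$\ln|g(z)^{-2}|\le\operatorname{Re}(-iB\sin z)+C\Lambda .\qquad\square$$

Fix a reference vector $\mathbf m\in\mathbb R^3$ and an order $k\ge1$. The moments
$$M_j(\mathbf u)=\langle\hat\Pi^b[\mathbf u\cdot(\hat{\mathbf S}-\mathbf m)]^j\rangle\tag{9}$$
are homogeneous polynomials of degree $j$ in $\mathbf u$. Put $h(\mathbf u)=\langle\hat\Pi^be^{i\mathbf u\cdot(\hat{\mathbf S}-\mathbf m)}\rangle$, and let $J$ be the Taylor polynomial of degree $k$ of $h^{-2}$ at the origin. It is determined by $M_0,\dots,M_k$ and lies in a space of dimension $d=\binom{k+3}3$.

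For $g,\tau,B$ as in Lemma 1, define a linear functional on this space by
$$\mathcal L(F)=g(\tau)^2e^{-iB\sin\tau}\,\mathcal T_k[F(z\mathbf n)E(z)](\tau),\qquad E(z)=e^{iB\sin z-2iz\,\mathbf n\cdot\mathbf m} ,\tag{10}$$
where $\mathcal T_k$ is Taylor truncation at order $k$ in $z$. Primes will refer to a second state, which may have a different number of modes. The functional does not depend on that state.

**Lemma 2.** *If $|g|,|g'|\ge\varepsilon$ and $|g'/g-1|\le1/2$ on $[0,\tau]$, then*
$$\Big|\frac{g(\tau)^2}{g'(\tau)^2}-1-\mathcal L(J'-J)\Big|\le2^{-k}\varepsilon^{-C}.\tag{11}$$

*Proof.* The arguments of $g$ and $g'$ differ by at most $\pi/6$, so Eq. (7) gives $|B-B'|\sin t_0\le C\Lambda$. Also, $|\sin z|\le C\sin t_0$ for $|z|\le2\tau$. Hence the entire function
$$(g'^{-2}-g^{-2})e^{iB\sin z}=(h'^{-2}-h^{-2})(z\mathbf n)\,E(z)$$
is bounded by $\varepsilon^{-C}$ on that disk. By Cauchy's estimate, its Taylor remainder at $\tau$ is at most $2^{-k}\varepsilon^{-C}$. Multiplying by $g(\tau)^2e^{-iB\sin\tau}$, which has modulus at most one, gives Eq. (11). $\square$

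Any discrepancy between two states can be detected at a point where Lemma 2 applies.

**Lemma 3.** *Suppose $|\chi_\sigma-\chi'_\sigma|>\varepsilon$ somewhere on the line through $\mathbf n$. If $\sigma=0$, suppose also that the mean parities differ by less than $\varepsilon/8$. If $\sigma>0$, suppose $\sigma^2\ge\ln(2/\varepsilon)$. Then, for $\mathbf n$ or $-\mathbf n$, there are $b$ and $0<\tau\le\pi$ such that*
$$|g_\sigma|,|g'_\sigma|\ge\frac{3\varepsilon}8\ \text{ and }\ \Big|\frac{g'}g-1\Big|\le\frac13\ \text{ on }[0,\tau],\qquad |g_\sigma(\tau)|\,\Big|\frac{g(\tau)^2}{g'(\tau)^2}-1\Big|\ge\frac\varepsilon8 .\tag{12}$$

*Proof.* By periodicity and conjugation symmetry, the discrepancy occurs at some $t_*\in[0,\pi]$. For $\sigma>0$ the damping forces $t_*<\pi/2$. One of the two functions exceeds $\varepsilon/2$ in modulus at $t_*$. By (P1), it does so on all of $[0,t_*]$, or, when $\sigma=0$, possibly on all of $[t_*,\pi]$. The second case corresponds to $b=1$ and direction $-\mathbf n$.

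Move from the base point along this segment, and stop when $|g_\sigma-g'_\sigma|$ first equals $\varepsilon/8$. Up to that point both moduli are at least $3\varepsilon/8$, so $g'/g$ and $g/g'$ are within $1/3$ of one. At that point the last expression in Eq. (12) equals $|g/g'|\,|g/g'+1|\,\varepsilon/8\ge\varepsilon/8$. $\square$

We call such a segment a *witness*.

# V. MEASUREMENT SCHEME

The apparatus is the Stokes setup of Ref. [3], and only the difference signal is recorded. Suppose $\langle\hat S_0^2\rangle\le N^2$ for a known $N\ge3$, and let $\beta\le1/2$ be the allowed failure probability.

The scheme begins by calibrating the quadratic form
$$Q(\mathbf u)=\operatorname{Var}(\mathbf u\cdot\hat{\mathbf S})+(1+\sigma^2)|\mathbf u|^2 .$$
Start from $A=(N^2+1+\sigma^2)\mathbb 1\ge Q$. Fix six unit vectors $\mathbf f_i$ at which the values of a quadratic form determine it, and measure along the directions $A^{-1/2}\mathbf f_i$.

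By (P3), the fourth central moment of the signal is at most $CQ(\mathbf n)^2$. Median-of-means estimation with $O(\ln(\ln N/\beta))$ pulses per direction therefore gives $Q$ there to any fixed relative precision, with failure probability at most $c\beta/\ln N$. Interpolation gives a form $\tilde Q$ with $-A/8\le\tilde Q-Q\le A/8$. Replace $A$ by $\tilde Q+A/8$, which lies between $Q$ and $Q+A/4$.

After $O(\ln N)$ repetitions, $Q\le A\le2Q$. Three more settings, along the columns of $A^{-1/2}$, estimate the mean. With probability at least $1-\beta/2$ we obtain $A$ and $\mathbf m$ such that
$$Q(\mathbf u)\le s(\mathbf u)^2\le2Q(\mathbf u),\qquad|\mathbf u\cdot(\langle\hat{\mathbf S}\rangle-\mathbf m)|\le s(\mathbf u),\qquad s(\mathbf u)^2:=\mathbf u^TA\mathbf u .\tag{13}$$
The calibration uses $O(\ln N)$ settings and $O(\ln N\,\ln(\ln N/\beta))$ pulses.

Let $\mathcal V$ be the set of states in $\mathcal G$ with $\langle[\mathbf u\cdot(\hat{\mathbf S}-\mathbf m)]^2\rangle\le2s(\mathbf u)^2$ for all $\mathbf u$. It contains the true state. For a polynomial $F$ with homogeneous parts $F_j$, define
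$$\|F\|=\max_j\max_{s(\mathbf u)=1}|F_j(\mathbf u)| .$$
In this norm the brightness drops out of all estimates.

**Lemma 4.** *Let the true state satisfy Eq. (13) and $|g_\sigma|\ge\varepsilon$ on $[0,\tau]$, with $0<\tau\le\pi$. Let the primed state lie in $\mathcal V$, with $g'(0)\ge\varepsilon$. Then $s(\mathbf n)\tau\le C\varepsilon^{-2}$ and*
$$|\mathcal L(F)|\le\varepsilon^{-Ck}\|F\|,\qquad\|J\|,\|J'\|\le\varepsilon^{-Ck},\qquad\|J'-J\|\le\varepsilon^{-Ck}\max_{j\le k}\|M_j'-M_j\| .\tag{14}$$

*Proof.* Write $s=s(\mathbf n)$. Property (P2) at $t_0$ gives $\Delta\tau\le C\varepsilon^{-2}$, and the damping gives $\sigma\tau\le\sqrt{2\Lambda}$. With Eq. (13), this bounds $s\tau$.

By (P3), in every direction $h(z\mathbf n)$ and $h'(z\mathbf n)$ are analytic and bounded by $C$ for $|z|\le c/s$. Their values at zero are at least $\varepsilon$, so their moduli are at least $\varepsilon/2$ for $|z|\le c\varepsilon/s$. Cauchy's estimate on this disk bounds $\|J\|$ and $\|J'\|$. The same estimate, applied to the fraction in
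$$h'^{-2}-h^{-2}=(h-h')\,\frac{h+h'}{(hh')^2},$$
bounds $\|J'-J\|$.

Finally, $E=(g^{-2}e^{iB\sin z})\,h^2$ is bounded by $\varepsilon^{-C}$ for $|z|\le\min(\tau,c/s)$. Its term of order $j$ at $z=\tau$ is thus at most $\varepsilon^{-C}(C\varepsilon^{-2})^j$. Also $|F_j(\tau\mathbf n)|\le(C\varepsilon^{-2})^j\|F\|$. Summing the terms of Eq. (10) completes the proof. $\square$

# VI. RESULTS OF THE RECONSTRUCTION

## A. The number of settings

Take $k=\lceil C_1\Lambda\rceil$, with $C_1$ a sufficiently large absolute constant, and put $L=(k+1)(k+2)/2$. Call $L$ directions *complete* if no nonzero homogeneous polynomial of degree $k$ vanishes on all of them. An example is the set of directions of the nonnegative integer vectors whose coordinates sum to $k$.

**Theorem 1.**

*(a) If two states of $\mathcal G$ have the same Stokes histograms on a complete set, then $\sup|\chi-\chi'|\le\varepsilon$, whatever their brightness and numbers of modes.*

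*(b) Given $A$ and $\mathbf m$ satisfying Eq. (13), $L$ settings chosen at once and $e^{C\Lambda^2}\ln(1/\beta)$ pulses give accuracy $\varepsilon$ with probability at least $1-\beta$.*

*Proof.* (a) Take $\sigma=0$ and $\mathbf m=0$. Since $\hat\Pi=(-1)^{\hat S_{\mathbf n}}$, the histograms determine the moments (9) in the measured directions for both $b$. For $j\le k$, multiply $M'_j-M_j$ by $u_1^{k-j}$. The product has degree $k$ and vanishes on the complete set, so $M'_j=M_j$. Hence $J'=J$, and the mean parities agree. If the conclusion failed, Lemmas 2 and 3 would give $\varepsilon/8\le2^{-k}\varepsilon^{-C}$. This is false for large $C_1$.

(b) Choose $L$ points on the ellipsoid $s(\mathbf u)=1$ that maximize the modulus of the interpolation determinant in degree $k$. The Lagrange polynomials are then bounded by one on the ellipsoid. A homogeneous polynomial of degree $k$ therefore has norm at most $L$ times its largest modulus at these points. The same holds in degree $j<k$: multiply by $(\mathbf u^TA\mathbf u_0)^{k-j}$, where $\mathbf u_0$ is a point at which the norm is attained.

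Measure in these $L$ directions. Let $X$ be the signal and $\mathbf u$ the chosen point in direction $\mathbf n$. An unbiased estimator of $M_j(\mathbf u)$ is $(-1)^{bX}(X-\mathbf n\cdot\mathbf m)^j/s(\mathbf n)^j$ when $\sigma=0$. When $\sigma>0$, use the Hermite polynomial $\mathbb E_G(X-\mathbf n\cdot\mathbf m+i\sigma G)^j/s(\mathbf n)^j$, with $G$ standard normal. By (P3), both have second moment at most $(Ck)^{2k}$.

Median-of-means estimation thus gives all these moments within $\delta=\varepsilon^{C'k}$, for any fixed $C'$, with the stated number of pulses. Output any state of $\mathcal V$ that matches the estimates within $\delta$; the true state is one such state. If the error exceeded $\varepsilon$, Lemmas 2–4 would give
$$\varepsilon/8\le2^{-k}\varepsilon^{-C}+2L\,\varepsilon^{-Ck}\delta ,$$
which is false for large $C_1$ and $C'$. $\square$

## B. The number of pulses

Adaptive settings reduce the number of pulses to nearly the statistical limit.

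**Theorem 2.** *There is a protocol that, for every state of $\mathcal G$ with $\langle\hat S_0^2\rangle\le N^2$, reaches accuracy $\varepsilon$ with probability at least $1-\beta$. It uses $O(\ln N+\Lambda^5)$ settings and*
$$O\Big(\ln N\,\ln\frac{\ln N}\beta+\frac{\Lambda^{10}}{\varepsilon^2}\ln\frac1{\varepsilon\beta}\Big)\tag{15}$$
*pulses. Neither bound depends on the number of modes.*

*Proof.* Calibrate as in Section V. Set $T=\lceil C_2k^5\rceil$ and $\delta=c\varepsilon/\sqrt T$. For a direction $\mathbf n$, let $I_{\mathbf n}$ be the set of $t$ within $C\varepsilon^{-2}/s(\mathbf n)$ of $0$ or $\pm\pi$. Start with the candidate set $\mathcal V$, and repeat the following for at most $T$ rounds.

1. If the functions $\chi_\sigma$ of all candidates are within $\varepsilon$ of one another, output any of them.
2. Otherwise choose two candidates, and a direction $\mathbf n$ along which they differ by more than $\varepsilon$.
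3. Record $C\delta^{-2}\ln(1/\varepsilon\beta)$ pulses along $\mathbf n$.
4. Discard every candidate that differs from the empirical characteristic function by more than $\delta$ somewhere on $I_{\mathbf n}$.

*The true state survives.* Multiply the empirical error by $e^{-it\mathbf n\cdot\mathbf m}$. By Eq. (13) and Markov's inequality, the result has Lipschitz constant at most $CTs(\mathbf n)/\beta$ in $t$, except with probability $\beta/4T$. It therefore suffices to control a grid of $CT/(\beta\delta\varepsilon^2)$ points in $I_{\mathbf n}$. Hoeffding's inequality does so, except with probability $\beta/4T$. Hence, with overall probability at least $1-\beta$, the calibration succeeds and the true state is never discarded. On this event any output has accuracy $\varepsilon$.

*The protocol stops.* In round $i$, one of the two chosen candidates differs from the true state by more than $\varepsilon/2$ along $\mathbf n_i$. Call it $\rho_i$. When $\sigma=0$ and $i\ge2$, its mean parity is within $2\delta$ of the true one, because $\pi\in I_{\mathbf n_1}$. For each $i\ge2$, Lemma 3 with $\varepsilon/2$ therefore supplies a witness $(b_i,\tau_i)$. By Lemma 4, the witness lies in $I_{\mathbf n_i}$.

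Consider only the rounds with one given value of $b$. Let $\theta_i=J_{\rho_i}-J$, and let $x_i=g_\sigma(\tau_i)\mathcal L_i$, where $\mathcal L_i$ is the functional (10) of the true state on the $i$th witness. A later candidate $\rho_r$, with $r>i$, is within $2\delta$ of the true $g_\sigma$ on this whole witness. So Lemma 2 applies there to $\rho_r$ as well as to $\rho_i$. If $C_1$ is large enough that $2^{-k}\varepsilon^{-C}\le\delta$, we obtain
$$|x_i\theta_i|\ge\varepsilon/20,\qquad|x_i\theta_r|\le C\delta\quad(r>i).\tag{16}$$

By John's theorem, $\|\cdot\|$ is within a factor $\sqrt d$ of a Hermitian norm. In that norm, Lemma 4 bounds all $x_i$ and $\theta_i$ by $H=e^{Ck^2}$. This constant $C$ is independent of $C_1$, since $k\ge\Lambda$. Define
$$G_r=(\varepsilon/H)^2\mathbb 1+\sum_{i<r}x_i^\dagger x_i .$$
Equation (16) gives $\theta_r^\dagger G_r\theta_r\le\varepsilon^2+T(C\delta)^2\le2\varepsilon^2$. By the Cauchy–Schwarz inequality, $x_rG_r^{-1}x_r^\dagger\ge1/800$. Each round therefore multiplies $\det G$ by at least $1+1/800$.

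In total, the determinant can grow by at most a factor $(1+TH^4/\varepsilon^2)^d$. The number of rounds with this $b$ is thus at most $Ck^3(k^2+\ln T)$. Choose $C_2$ so that this is less than $(T-1)/2$, and then choose $C_1$. The protocol then stops within $T$ rounds. Adding the calibration to the $O(T\delta^{-2}\ln(1/\varepsilon\beta))$ pulses of these rounds gives Eq. (15). $\square$

## C. Lower bounds

**Theorem 3.** *Let $\sigma=0$. Consider protocols that record one Stokes observable per pulse and reach accuracy $\varepsilon$ on $\mathcal G$ with probability at least $3/4$.*

*(a) Fix $p\ge2$ and let $\varepsilon$ be small. A protocol with predetermined settings and at most $e^{\Lambda^p}$ pulses needs at least $c[\Lambda/(p\ln\Lambda)]^2$ settings. This holds even if the mean and covariance of $\hat{\mathbf S}$ are known exactly.*

*(b) For small $\varepsilon$ and large $N$, every protocol for states with $\langle\hat S_0^2\rangle\le N^2$ needs at least $c(\varepsilon^{-2}+\ln N/\ln\ln N)$ pulses.*

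*(c) With predetermined settings, accuracy $1/3$ needs at least $cN^2/\ln N$ pulses, already for the lossless triplet states.*

*Proof of (a).* For $|\mathbf v|\le1$, take a thermal state of one polarization pair with coherency matrix $n_0+\mathbf v\cdot\boldsymbol\Sigma$, where $n_0=\sqrt{4+|\mathbf v|^2}-1\ge|\mathbf v|$. Evaluating a $2\times2$ determinant gives
$$\chi_{\mathbf v}(t\mathbf n)^{-1}=(7-6\cos t)(1-i\xi\,\mathbf n\cdot\mathbf v),\qquad\xi=\frac{2\sin t}{7-6\cos t},\qquad|\xi|<0.56 .$$
For a product of $K$ such states,
$$\ln\chi=-K\ln(7-6\cos t)+\sum_{j\ge1}\frac{(i\xi)^j}jP_j(\mathbf n),\qquad P_j(\mathbf n)=\sum_{\mathbf v}(\mathbf n\cdot\mathbf v)^j .\tag{17}$$

Given $L$ settings, now let $k=\max(3,\lceil\sqrt{2L}\rceil)$. By counting dimensions, some nonzero homogeneous polynomial $\Phi$ of degree $k$ vanishes on them. Normalize the absolute values of its coefficients to have sum one. Then $\max_{|\mathbf n|=1}|\Phi|\ge C^{-k}$. The identity
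$$x_1\cdots x_k=\frac1{2^kk!}\sum_{\epsilon_i=\pm1}\epsilon_1\cdots\epsilon_k\Big(\sum_i\epsilon_ix_i\Big)^k$$
gives $\Phi(\mathbf n)=\sum_{\mathbf w}c_{\mathbf w}(\mathbf n\cdot\mathbf w)^k$ with $\sum|c_{\mathbf w}|\le e^k$. Here $\mathbf w$ runs over the points of $k^{-1}\mathbb Z^3$ in the unit ball.

Let $T_R$ be the Chebyshev polynomial of degree $R\ge k$, and let $f_\gamma$ be the polynomial part of $T_R(x)\exp(-\gamma x^{-k}/k)$. By Newton's identities, the roots of $f_\gamma$ and of $T_R$ have the same power sums up to order $R$, except that the $k$th is increased by $\gamma$.

On $[-1,1]$, the polynomial part of $T_Rx^{-l}$ equals $T_R^{(l)}(\zeta)/l!$ for some $\zeta\in[-1,1]$. By the Markov brothers' inequality, it is at most $R^{2l}$ in modulus. For $|\gamma|\le R^{-2k}/2$ we therefore have $|f_\gamma-T_R|<1$ on $[-1,1]$. So $f_\gamma$ alternates in sign at the extrema of $T_R$, and it has $R$ roots in this interval.

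Put $\gamma=e^{-k}R^{-2k}/2$. Form one product state from the vectors $x\mathbf w$ with $T_R(x)=0$, and another from those with $f_{\gamma c_{\mathbf w}}(x)=0$. Both have the same number of modes, with $R\le K\le CR^4$. Their means and covariances coincide and do not depend on the directions of the settings. Equation (17) gives
$$\ln(\chi'/\chi)=(i\xi)^k\gamma\,\Phi(\mathbf n)/k+O(K|\xi|^{R+1}).\tag{18}$$

In a measured direction $\Phi=0$, so each histogram bin differs by at most $CK(0.56)^R$. Since $\langle|\hat S_{\mathbf n}|\rangle\le CK$, the histograms are within $e^{-cR}$ in total variation for large $R$.

In a direction that maximizes $|\Phi|$, take $t=c/K$. Then $|\chi|\ge1/2$ and $c/K\le\xi\le1/K$. The first term of Eq. (18) has modulus at least $R^{-Ck}$, and the remainder is $O(R^{-R})$. Hence $\sup|\chi-\chi'|\ge R^{-Ck}$ once $R/k$ exceeds a suitable constant.

Choose $R=\lceil C\Lambda^p\rceil$. If $k\le c\Lambda/(p\ln\Lambda)$, the two functions differ by more than $2\varepsilon$. Yet the records of $e^{\Lambda^p}$ pulses are less than $1/2$ apart in total variation. This proves (a).

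*Proof of (c).* For $\eta=1$, Eq. (5) reads
$$\chi=(1+4\kappa^2\sin^2t)^{-1},\qquad\kappa=\kappa_0\sin\theta,\qquad\kappa_0^2=\bar n(\bar n+1).$$
We may take $\kappa_0$ of order $N$. Thus $S_{\mathbf n}/2$ is the difference of two independent geometric variables of mean $\sinh^2r$, where $\sinh2r=2\kappa$.

Choose $\mathbf v$ uniformly at random, and $\mathbf v'$ at an angle $\alpha$ from it, where $\kappa_0\sin\alpha=1$. At $\mathbf u=\pi\mathbf v/2$ the two characteristic functions equal $1$ and $1/5$. A protocol with accuracy $1/3$ must therefore distinguish the two states.

In any direction, $|\kappa-\kappa'|\le\pi/2$. The Bhattacharyya overlap of the two histograms is at least that of the underlying pairs of geometric variables, namely $\cosh^{-2}(r-r')$. Their squared Hellinger distance is thus at most $(r-r')^2\le C/(1+\kappa^2)$. For any fixed $\mathbf n$, the average of this bound over $\mathbf v$ is $O(\ln N/N^2)$. The squared Hellinger distance is subadditive over independent pulses. Hence some pair of axes requires $cN^2/\ln N$ pulses.

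*Proof of (b).* There are $cN^2$ triplet axes with pairwise angles between $\alpha$ and $\pi/2$. Accuracy $1/3$ identifies the axis among them.

For geometric laws with means $m\le m'$, the relative entropy is at most $\ln[(m'+1)/(m+1)]$. Let the reference law be the uniform mixture of the $O(\ln N)$ difference laws with $m'+1=1,2,4,\dots$. Every possible histogram has relative entropy at most $\ln\ln N+C$ with respect to it. This bounds the information gained per pulse, however the direction is chosen. Fano's inequality gives the bound $c\ln N/\ln\ln N$.

Finally, consider single-mode thermal states with mean photon numbers $1$ and $1+20\varepsilon$. Their mean parities differ by more than $2\varepsilon$, while their quantum relative entropy is $O(\varepsilon^2)$. Distinguishing them takes $c\varepsilon^{-2}$ pulses. $\square$

## D. Comparison with earlier reconstructions

The exact inversions [6–8] apply to more general states, but their number of settings grows with $N$. Theorem 1 removes this growth for all of $\mathcal G$. Given the calibration, Theorem 3(a) shows that the count in Theorem 1(b) is optimal up to a factor of order $(\ln\ln(1/\varepsilon))^2$.

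Gaussian-state tomography [9–11] recovers the whole state, at a cost that diverges with the number of modes. Theorem 2 recovers the QPD at a cost independent of that number. By Theorem 3(b), both terms of Eq. (15) are necessary up to factors polylogarithmic in those terms. Theorem 3(c) shows that any predetermined grid, such as that of Ref. [3], is exponentially worse in its worst-case dependence on brightness.

The coherent reference state of Ref. [3] is also covered by the finite-data results. Its histograms and characteristic function are the uniform limits of those of $K\to\infty$ equally polarized thermal modes with fixed total mean photon number, and the bounds do not depend on $K$.

The results have limits. The constants and logarithmic powers are not optimized, so we do not claim a numerical saving at the parameters of Ref. [3]. We bound settings and pulses, not computing time. Displaced squeezed states, and non-Gaussian mixtures caused by pump fluctuations, lie outside $\mathcal G$. The lower bounds concern the difference signal alone.

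# VII. CONCLUSION

We have shown that three-dimensional polarization tomography of multimode squeezed vacuum needs neither Gaussian fits, nor known symmetries, nor a grid that grows with the photon number. At any brightness, $O(\ln^2(1/\varepsilon))$ settings determine the characteristic function of the QPD to accuracy $\varepsilon$. An adaptive protocol reaches this accuracy with a nearly optimal number of pulses, for any number of modes. These statements hold for all four macroscopic Bell states at arbitrary gain and loss. Computationally efficient estimators and an extension to displaced states remain open.
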